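\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\conf}{\mathsf{conf}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ug}{\textsc{Unique Games}}
\newcommand{\sug}{\textsc{Strong Unique Games}}
\newcommand{\soft}{\textsc{Soft Unique Games}}

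\title{The Approximation Curve of Strong Unique Games\\ in Bounded-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \sug\ one deletes as few vertices as possible from a \ug\ instance so that the rest is
satisfiable. Suppose that the alphabet has size $k$, the degree is at most $d$, and deleting an
$\e$ fraction suffices. Ghoshal and Louis gave an algorithm that deletes an
$\tilde O(k^2)\sqrt{\e\log d}$ fraction, and a Unique Games hardness of
$\Omega(\sqrt{\e\log k\log d})$.

We improve both bounds by polynomial factors in $k$. Our algorithm deletes an
\[ O\Big(\sqrt{\e\,k\log(1+d/k)\log k}\Big) \]
fraction of the vertices. Under the Unique Games Conjecture, this is optimal up to a constant
factor for every $\e$ when $d\ge k^{1.01}$, and for every $k\ge2$ and $d\ge3$ when
$\e\le d^{-7}/\log k$. For the remaining parameters our bounds differ by a factor
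$O(\sqrt{\log\min\{k,d\}})$. The main tool for the lower bound is an isoperimetric inequality for
symmetric partitions of Gaussian space, proved with Petridis's method for sumsets.

On linear instances the algorithm deletes only an $O(\sqrt{\e\log k\log d})$ fraction, which
matches the hardness of Ghoshal and Louis. So for vertex deletion, unlike edge deletion, general
permutations are much harder than linear ones.
\end{abstract}

\section{Introduction}

A \ug\ instance $\cG$ consists of a graph $(V,E)$ on $n$ vertices, an alphabet $[k]$, and a
permutation $\pi_{uv}$ of $[k]$ for each edge. A labeling $\sigma$ satisfies the edge $uv$ if
$\sigma(v)=\pi_{uv}(\sigma(u))$. Satisfiability is easy to decide, while near-satisfiability is
the subject of Khot's conjecture.

\begin{conjecture}[Unique Games Conjecture \cite{Kho02}]\label{conj:ug}
For every $\eta>0$ there is a $k$ for which it is NP-hard to distinguish instances in which a
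$1-\eta$ fraction of the edges can be satisfied from those in which at most an $\eta$ fraction can.
\end{conjecture}

This paper measures the distance from satisfiability in vertices.

\begin{problem}[\sug]
Given $\cG$, delete a smallest set of vertices so that some labeling satisfies all edges between
the remaining vertices. The optimal fraction of deleted vertices is denoted $\opt(\cG)$.
\end{problem}

As in the reduction of \cite{GL21}, parallel edges are allowed and count towards the degree.

For edge deletion the answer is known. If an $\e$ fraction of the edges has to be removed, then
one can efficiently remove an $O(\sqrt{\e\log k})$ fraction \cite{CMM06a}, and no better under
Conjecture~\ref{conj:ug} \cite{KKMO07}. Ghoshal and Louis \cite{GL21} studied the same question
for vertices. For maximum degree $d$ they proved the upper bound $\tilde O(k^2)\sqrt{\e\log d}$
and, when $d\ge C\e^{-2}\log k$, the lower bound $\Omega(\sqrt{\e\log k\log d})$. These bounds
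leave open whether the true dependence on $k$ is logarithmic or polynomial.

\subsection{Our results}

Logarithms are natural, and $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ hide absolute
constants. Put
\[ \Lambda=k\log(1+d/k)\log k,\qquad K=\frac{\log d}{\log(2+d/k)} . \]
Thus $\Lambda\asymp d\log k$ for $d\le k$, and $\Lambda\asymp k\log k\log d$ for $d\ge k^{1.01}$.

\begin{theorem}\label{thm:alg}
There is a randomized polynomial time algorithm with the following guarantee. Given an instance
with alphabet size $k\ge2$, maximum degree $d$ and $\opt(\cG)=\e$, it deletes an expected
$O(\sqrt{\e\Lambda})$ fraction of the vertices and satisfies all remaining edges.
\end{theorem}

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ such that the following holds for all $k\ge2$, $d\ge3$ and
$\e\in(0,1)$. Suppose that $\gamma>\e$ and that either
\begin{itemize}
\item[(a)] $\gamma=c\min\{1,\sqrt{\e\Lambda/K}\}$, or
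\item[(b)] $\gamma=c\sqrt{\e\Lambda}$ and $\e\le d^{-7}/\log k$.
\end{itemize}
Then, under Conjecture~\ref{conj:ug}, the following two cases are NP-hard to distinguish for
instances with alphabet size $k$ and maximum degree at most $d$:
\[ \textbf{YES: } \opt(\cG)\le\e, \qquad\qquad \textbf{NO: } \opt(\cG)\ge\gamma . \]
\end{theorem}

Hence the best achievable deletion fraction is $\Theta(\min\{1,\sqrt{\e\Lambda}\})$ in each of
the following ranges.
\begin{enumerate}
\item $d\ge k^{1+\delta}$ for a fixed $\delta>0$, and any $\e$. Here $K\le1+1/\delta$.
\item Any $k\ge2$ and $d\ge3$, and $\e\le d^{-7}/\log k$.
\item $d\ge\e^{-2}$, which contains the range of the lower bound in \cite{GL21}. Indeed, either
$d\ge k^{4/3}$, or $\e\Lambda/K\gtrsim\e\min\{k,d\}\ge1$.
\end{enumerate}
We do not close the gap when $d\le k^{1+o(1)}$ and $\e>d^{-7}/\log k$. There the two theorems
differ by a factor $O(\sqrt K)=O(\sqrt{\log\min\{k,d\}})$.

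\subsubsection*{Linear constraints}
An instance is \emph{linear} if $[k]$ is an abelian group and each $\pi_{uv}$ is a translation.

\begin{theorem}\label{thm:linear}
On linear instances, the bound in Theorem~\ref{thm:alg} improves to
$O(\sqrt{\e\log k\log(1+d)})$.
\end{theorem}

The hard instances of \cite{GL21} are linear, so their lower bound is tight for this class. In
particular, a proof of Theorem~\ref{thm:hard} has to use non-linear constraints.

\subsection{Related Work}

\paragraph{Strong Unique Games.}
Khot and Regev \cite{KR08} used the problem on the way to the hardness of vertex cover. Besides
the bounds above, \cite{GL21} gives the guarantee $\tilde O(k^2)\,\e\sqrt{\log n}$. We do not
study bounds that depend on $n$. The later work \cite{GL22} handles instances of low threshold
rank. We know of no earlier improvement of the worst-case bounds of \cite{GL21}.

\paragraph{Small-set expansion.}
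The factor $\sqrt{\log d}$ appears in the tight bounds for vertex expansion \cite{LRV13}. The
algorithm of \cite{GL21} builds on the hypergraph orthogonal separators of Louis and Makarychev
\cite{LM16}. For small-set vertex expansion, the trade-off between set size and degree is studied
in \cite{GL24}.

\paragraph{Hardness of approximation.}
We use Raghavendra's theorem \cite{Rag08}, which turns integrality gaps into Unique Games
hardness. The dependence on the degree for Max-Cut was recently determined up to logarithmic
factors in \cite{BGH26}. A proof of Conjecture~\ref{conj:ug} has been announced \cite{OAI26}. We
do not rely on it; if it is correct, Theorem~\ref{thm:hard} is unconditional.

\section{Overview}

\subsection{The approximation algorithm}

We round a semidefinite program by repeated Gaussian thresholding, as in the orthogonal
separators of \cite{CMM06a,CMM06b}. Each vertex $u$ has a deletion variable $\e_u$, and a
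disagreement on an edge is charged to the endpoint with the larger variable. Labels of mass below
$1/(4k)$ are never used. So the relevant unit vectors of $u$ are within squared distance
$O(k\e_u)$ of those of the neighbors charged to it, and one safety margin around the threshold
handles all these neighbors together.

\subsection{Hardness of approximating \sug}

Suppose that $d\ge k$. In the semidefinite program a vertex has mass $\e$ on ``deleted'' and about
$1/k$ on each label. Each edge at the vertex may exchange the deleted mass with a
\emph{different} label. So each edge can move one label vector by relative squared distance
$t\approx\e k$, and the vertex pays $\e$ only once. Our gap instance does exactly this. A vertex
is a tuple $x=(x_1,\dots,x_k)$ of Gaussian vectors, together with a vector $\xi$ that describes
the deleted mass. An edge adds noise to one $x_i$. The instance is folded under all permutations
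of $[k]$.

The soundness proof has to overcome three difficulties.
\begin{enumerate}
\item The noise on an edge is correlated with $\xi$, so deleting a few values of $\xi$ could hide
many violated edges. Reverse hypercontractivity rules this out if the correlation is of order
$1/\sqrt K$. This is the only source of the factor $K$. For small $\e$, a smoothing argument
avoids it.
\item A deleted point may lie on the boundary of many label classes, so their boundaries cannot
simply be added up.
\item A set of measure $1/k$ may depend only weakly on every single $x_i$. We must use the
symmetry to show that label classes cannot do so.
\end{enumerate}
We handle the last two by lifting to a torus and using Petridis's proof \cite{Pet12} of
Pl\"unnecke's inequality.

\paragraph{Comparison with \cite{GL21}.}
Their dictatorship test is folded under translations and puts noise $\e$ on every label. They
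reduce the degree by sampling, which needs $d\gtrsim\e^{-2}\log k$. We build the degree into the
cost function of an intermediate problem. The degree reduction is then deterministic and loses
only a constant factor for every $d\ge3$.

\part{Approximation Algorithms}

\section{Preliminaries}

We write $\varphi$ and $\Phi$ for the standard Gaussian density and distribution function. We use
the bounds $z\Phi(-z)\le\varphi(z)\le2z\Phi(-z)$ for $z\ge1$.

\begin{lemma}\label{lem:gauss}
Let $\tau\ge1$, $\alpha=\Phi(-\tau)$ and $0<h\le1/\tau$. Let $X,Y$ be jointly Gaussian and
standard, with $\E(X-Y)^2=s^2$. Then $\Pr[|X-\tau|\le h]\lesssim\alpha\tau h$, and
\[ \Pr\big[\,|X-\tau|>h \text{ and exactly one of $X,Y$ is at least }\tau\,\big]
   \lesssim \alpha\tau\,\frac{s^2}{h}\,e^{-h^2/(4s^2)} . \]
\end{lemma}

\begin{proof}
For all $x$ we have $\varphi(x)\le\varphi(\tau)e^{\tau(\tau-x)}\le2\alpha\tau e^{\tau(\tau-x)}$.
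This gives the first bound. If $s>1/\tau$, the second probability is at most $2\alpha$, which
suffices because $\tau s^2/h\ge1$ and $h\le s$.

Let $s\le1/\tau$. The variables $U=(X+Y)/2$ and $W=|X-Y|/2$ are independent, and $U$ has density
at most $2\varphi$. The event forces $|U-\tau|\le W$ and $2W>h$. Writing $2W=s|Z|$ with $Z$
standard, its probability is
\[ \lesssim\alpha\tau\,\E\big[We^{\tau W};\,2W>h\big]
   \le\alpha\tau\frac{s^2}{h}\,\E\big[Z^2e^{|Z|/2};\,|Z|>h/s\big]
   \lesssim\alpha\tau\frac{s^2}{h}e^{-h^2/(4s^2)} . \qedhere \]
\end{proof}

\section{Approximation Algorithm for \sug}

Satisfiable instances are solved exactly by propagation, so assume $\e\ge1/n$. The algorithm
minimizes $\frac1n\sum_u\e_u$ over numbers $\e_u\ge0$ and vectors $u_1,\dots,u_k$, for $u\in V$,
subject to
\begin{align}
&\textstyle\sum_i\|u_i\|^2=1-\e_u,\qquad \ip{u_i,u_j}=0 && u\in V,\ i\ne j, \label{eq:s1}\\
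&\textstyle\sum_i\|u_i-v_{\pi_{uv}(i)}\|^2\le\e_u+\e_v && uv\in E, \label{eq:s2}\\
&\ip{u_i,v_{\pi_{uv}(i)}}\le\min\{\|u_i\|^2,\|v_{\pi_{uv}(i)}\|^2\} && uv\in E,\ i\in[k].
\label{eq:s3}
\end{align}
The indicator variables of an optimal solution are feasible, so the value is at most $\e$.

\subsection{Rounding the SDP solution}

Let $\alpha=1/(4k)$ and define $\tau$ by $\Phi(-\tau)=\alpha$, so that
$1\le\tau\lesssim\sqrt{\log k}$. Let $\bar u_i=u_i/\|u_i\|$, or any unit vector if $u_i=0$. A
neighbor $v$ of $u$ is \emph{lower} if $\e_v\le\e_u$. Neighbors are counted once per edge.

\begin{enumerate}
\item Delete every $u$ with $\e_u>1/4$.
\item Run independent rounds. In each round draw $r\in[0,1]$ uniformly and a standard Gaussian
vector $g$. Call $(u,i)$ \emph{eligible} if $\|u_i\|^2\ge r+\alpha$, and let
\[ H_u=\{i:\ (u,i)\text{ is eligible and }\ip{g,\bar u_i}\ge\tau\} . \]
\item Let $T_u$ be the first round with $|H_u|=1$. Label $u$ with the element of $H_u$.
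\item A round is \emph{bad} for $u$ if $H_v\ne\pi_{uv}(H_u)$ for some lower neighbor $v$. Delete
$u$ if one of the rounds $1,\dots,T_u$ is bad for $u$.
\end{enumerate}

\subsection{Proof of Theorems \ref{thm:alg} and \ref{thm:linear}}

\subsubsection*{The remaining instance is satisfied}
Suppose that both ends of an edge $uv$ remain, with $\e_v\le\e_u$. Then $H_v=\pi_{uv}(H_u)$ in all
rounds up to $T_u$. So $T_v=T_u$ and the edge is satisfied.

\subsubsection*{Termination}
Let $\e_u\le1/4$. Given $r$, the eligible labels of $u$ enter $H_u$ independently with
probability $\alpha$, by \eqref{eq:s1}. The expected number of eligible labels is at least
$1-\e_u-k\alpha\ge1/2$. Therefore, in each round,
\begin{equation}\label{eq:unique}
\Pr[|H_u|=1]\ge\tfrac12\alpha(1-\alpha)^k\ge\tfrac38\alpha .
\end{equation}
So all these vertices are labeled after $O(k\log n)$ rounds in expectation.

\subsubsection*{Bounding the number of deleted vertices}

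\begin{lemma}\label{lem:delete}
Let $w\ge1$. Suppose that $\|u_i-v_{\pi_{uv}(i)}\|^2\le2\e_uw/k$ for every label $i$ and every
lower neighbor $v$ of $u$. Then $u$ is deleted with probability
$O(\sqrt{\e_u\,w\log(1+d/w)\log k})$.
\end{lemma}

\begin{proof}
Let $h^2=128\,\e_uw\log(1+d/w)$. We show that the probability is $O(\tau h)$. If $h=0$, no round
is bad. So we may assume $0<h\le1/\tau$, which implies $\e_u\le1/4$.

Below, $v$ ranges over the lower neighbors, and their labels are renamed so that $\pi_{uv}$ is
the identity. Put $\delta_{vi}=\|u_i-v_i\|^2$ and $\delta_i=\max_v\delta_{vi}$. The constraints
\eqref{eq:s2}, \eqref{eq:s3} and the hypothesis give
\[ \sum_i\delta_{vi}\le2\e_u,\qquad \big|\|u_i\|^2-\|v_i\|^2\big|\le\delta_i,\qquad
   \sum_i\delta_i\le2\e_u\min\{w,d\}\le h^2 . \]
Let $X_i=\ip{g,\bar u_i}$ and $Y_{vi}=\ip{g,\bar v_i}$. Consider three events in one round.
\begin{itemize}
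\item[$E_1$:] For some $i$, $r\le\|u_i\|^2+\delta_i$ and $|X_i-\tau|\le h$.
\item[$E_2$:] For some $i$, $\big|r+\alpha-\|u_i\|^2\big|\le\delta_i$ and $X_i\ge\tau$.
\item[$E_3$:] For some eligible $(v,i)$, $|X_i-\tau|>h$ and exactly one of $X_i,Y_{vi}$ is at
least $\tau$.
\end{itemize}
Suppose that none of them occurs. By $E_1$ and $E_3$, for eligible $(v,i)$ we have $Y_{vi}\ge\tau$
if and only if $X_i\ge\tau$. By $E_2$, when $X_i\ge\tau$ the pairs $(u,i)$ and $(v,i)$ are both
eligible or both ineligible. So the round is not bad.

Lemma~\ref{lem:gauss} gives $\Pr[E_1]\lesssim\alpha\tau h$, and clearly $\Pr[E_2]\le2\alpha h^2$.
For $E_3$, the pair $(v,i)$ is eligible with probability at most $\|v_i\|^2$, and only if
$\|v_i\|^2\ge\alpha$. In that case $s=\|\bar u_i-\bar v_i\|$ satisfies
$s^2\le4\delta_{vi}/\|v_i\|^2\le32\e_uw$, so $e^{-h^2/(4s^2)}\le1/(1+d/w)$. By
Lemma~\ref{lem:gauss} and the inequality $x/(1+x)\le\log(1+x)$,
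\[ \Pr[E_3]\lesssim\frac{\alpha\tau}{h(1+d/w)}\sum_{v,i}\delta_{vi}
   \le\frac{2\alpha\tau\,\e_ud}{h(1+d/w)}\lesssim\alpha\tau h . \]
The event $T_u\ge\ell$ depends only on the rounds before round $\ell$. So by \eqref{eq:unique},
$u$ is deleted with probability at most $\E[T_u]\cdot O(\alpha\tau h)=O(\tau h)$.
\end{proof}

\subsubsection*{Putting things together}
By \eqref{eq:s2}, Lemma~\ref{lem:delete} always applies with $w=k$. Averaging over $u$ and using
the concavity of the square root proves Theorem~\ref{thm:alg}.

For a linear instance, first replace $u_i$ by $k^{-1/2}\bigoplus_{j\in[k]}u_{i+j}$. This preserves
\eqref{eq:s1}--\eqref{eq:s3} and makes the $k$ terms in \eqref{eq:s2} equal. So
Lemma~\ref{lem:delete} applies with $w=1$, which proves Theorem~\ref{thm:linear}. \qed

\part{Hardness of Approximation}

\section{Preliminaries}

\subsection{Problem Definitions}

In the intermediate problem the label $\bot$ stands for deletion. A violated edge is allowed, at
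a price of $d$.

\begin{problem}[\soft]
Fix $k$ and $d$. An instance $I$ is a finite distribution over constraints $(x,y,\pi)$, where
$x,y$ are variables and $\pi$ is a permutation of $[k]$. A labeling $g$ takes values in
$[k]\cup\{\bot\}$. It has a \emph{conflict} on $(x,y,\pi)$ if $g(x),g(y)\in[k]$ and
$g(y)\ne\pi(g(x))$. Its cost is
\[ \Pr[\text{a random endpoint of a random constraint has label }\bot]+d\cdot\Pr[\text{conflict}] . \]
The minimum cost is denoted $\opt(I)$.
\end{problem}

The \emph{basic SDP} for this problem has a unit vector $v_0$ and, for each variable $x$,
pairwise orthogonal vectors $b_{x,i}$, $i\in[k]\cup\{\bot\}$, that sum to $v_0$. On each
constraint the numbers $\ip{b_{x,i},b_{y,j}}$ must be nonnegative. They then form a distribution
on pairs of labels, and the objective is the expected cost under these distributions.

\begin{theorem}[Raghavendra \cite{Rag08}, for this problem]\label{thm:rag}
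Suppose that some instance has basic SDP value at most $c_1$ and optimum at least $c_2>c_1$.
Under Conjecture~\ref{conj:ug}, for every small $\eta>0$ it is NP-hard to distinguish
$\opt(I)\le c_1+\eta$ from $\opt(I)\ge c_2-\eta$.
\end{theorem}

\subsection{Gaussian Facts}

\begin{fact}[Hypercontractivity and its reverse \cite{Bor82,OD14}]\label{fact:hyper}
Let $\zeta,\xi$ be standard Gaussian vectors with correlation $\rho\in[0,1/2]$, and let $A,B$ have
Gaussian measures $a,b$. If $p,q\in(0,1)$ and $(1-p)(1-q)\ge\rho^2$, then
\[ a^{1/p}b^{1/q}\le\Pr[\zeta\in A,\ \xi\in B]\le(ab)^{2/3} . \]
Also $\Pr[\zeta\in A,\ \xi\in A]\le a^2+\rho a(1-a)$, by the spectral gap.
\end{fact}

\begin{fact}\label{fact:lip}
(i) For a set $U\subseteq\R^n$ and $\Delta\sim N(0,\sigma^2I)$, the function
$y\mapsto\Phi^{-1}(\Pr[y-\Delta\in U])$ is $1/\sigma$-Lipschitz, if it is finite.
(ii) An $\ell$-Lipschitz real function of a standard Gaussian vector has the law of $h(Z)$, where
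$Z\sim N(0,1)$ and $h$ is nondecreasing and $\ell$-Lipschitz.
\end{fact}

Part (i) is the Neyman--Pearson lemma, and part (ii) is the Gaussian isoperimetric inequality.

\section{An Integrality Gap for \soft}

\begin{theorem}\label{thm:gap}
Let $k\ge2$, $d\ge3$ and $0<\e\le1/2$. There is an instance with basic SDP value at most $2\e$ and
optimum $\gtrsim\min\{1,\sqrt{\e\Lambda/K}\}$. If $\e\le d^{-7}/\log k$, there is one with basic
SDP value at most $2\e$ and optimum $\gtrsim\sqrt{\e\Lambda}$.
\end{theorem}

\subsection{The Gaussian gadget}

Let $s=\lceil k/d\rceil$, $m=\lfloor k/s\rfloor$ and $D=d/m$. Then $ms\ge\max\{2,k/2\}$ and
$\frac14\min\{k,d\}\le m\le\min\{k,d\}$. It follows that $D\ge1$ and
\begin{equation}\label{eq:params}
m\log(2D)\log k\asymp\Lambda,\qquad \log d/\log(2D)\asymp K .
\end{equation}
Fix disjoint sets $S_1,\dots,S_m\subseteq[k]$ of size $s$. Their elements are the \emph{active}
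labels.

Give $\Omega=(\R^N)^k$ the standard Gaussian measure. The components $x_i$ of a point are its
\emph{blocks}. A permutation $\pi$ of $[k]$ acts by $(\pi x)_{\pi(i)}=x_i$ and fixes $\bot$. A
labeling $f$ of $\Omega$ is \emph{equivariant} if $f(\pi x)=\pi(f(x))$. All sets and labelings are
measurable. A \emph{$t$-step of type $a$} is a pair $(x,x')$ of standard Gaussian points whose
blocks are $(1-t)$-correlated for $i\in S_a$ and equal for $i\notin S_a$.

The vertices of the gadget are pairs $(x,\xi)\in\Omega\times\R^N$. Permutations do not act on
$\xi$.

\begin{definition}\label{def:edge}
Let $t,\theta\in(0,1/2]$ and $\kappa=\theta\sqrt{t(2-t)/s}$. A \emph{$(t,\theta)$-edge of type
$a\in[m]$} is a jointly Gaussian tuple $(x,\xi,x',\xi')$ with independent coordinates, such that
$(x,\xi)$ and $(x',\xi')$ are standard, $(x,x')$ is a $t$-step of type $a$, and in each coordinate
\[ \E\,\xi\xi'=0,\qquad \E\,\xi x_i'=\E\,\xi'x_i=\kappa\,\one[i\in S_a] . \]
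In an edge of \emph{type $0$} we have $x'=x$, and $\xi,\xi'$ are independent of $x$ with
correlation $\theta^2(2-t)$.
\end{definition}

To construct an edge of type $a\ge1$, take a step $(x,x')$ and let
\[ \zeta=\frac{\sum_{i\in S_a}(x_i'-(1-t)x_i)}{\sqrt{st(2-t)}} . \]
Define $\zeta'$ by exchanging $x$ and $x'$. Then $\zeta$ is standard and independent of $x$, and
$\zeta,\zeta'$ have correlation $-(1-t)$. Set
\begin{equation}\label{eq:xi}
\xi=\theta\zeta+\sqrt{1-\theta^2}\,\omega,\qquad \xi'=\theta\zeta'+\sqrt{1-\theta^2}\,\omega',
\end{equation}
where $\omega,\omega'$ are standard, independent of $(x,x')$, and have correlation
$\theta^2(1-t)/(1-\theta^2)\le1/2$.

\paragraph{Parameters of the gadget.}
We take $t=\theta^2\e m$, with $\theta$ chosen below. A constraint is an edge of type $0$ with
probability $1/2$, and otherwise an edge of a uniformly random type in $[m]$. It asks for equal
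labels. Only equivariant labelings $g$ are allowed. If $\conf_a(g)$ is the conflict probability on
type $a$, the cost of $g$ is
\begin{equation}\label{eq:cost}
\beta=\Pr[g=\bot]+\frac d2\,\conf_0(g)+\frac D2\sum_{a=1}^m\conf_a(g) .
\end{equation}

\subsection{Completeness}

\begin{lemma}\label{lem:complete}
For every $\eta>0$ there are $N$ and a finite instance $I$ with basic SDP value at most
$\e+2d\eta$, such that some equivariant labeling of the gadget costs at most $\opt(I)+2d\eta$.
\end{lemma}

\begin{proof}
Let $p=(1-\e)/k$ and $\mu=(p,\dots,p,\e)$. Let $\delta=ts/k\le\theta^2\e$, and put
\[ A^2=\frac{kp^2}{1-\delta}\le p,\qquad B=\frac{At}{\kappa},\qquad\text{so that}\quad
   B^2=\frac{A^2k\delta}{\theta^2(2-t)}\le\e(1-\e) . \]
With $\bar x=\frac1k\sum_ix_i$, assign to $(x,\xi)$ the vectors
\[ z_i=N^{-1/2}\big(A(x_i-\bar x)-B\xi/k\big),\qquad z_\bot=N^{-1/2}B\xi . \]
They sum to zero. Let $\Pi$ be the projection onto the vectors supported on $[k]$ with sum zero,
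and let $w=(-\frac1k,\dots,-\frac1k,1)$. The expected Gram matrix of the $z$'s is
\[ A^2\Pi+B^2ww^\top\preceq p\Pi+\e(1-\e)ww^\top=\operatorname{diag}(\mu)-\mu\mu^\top=:\Sigma . \]

Consider an edge of type $a\ge1$ and write $\chi_i=\one[i\in S_a]$. For $i,j\in[k]$,
\begin{align*}
\E\ip{z_i,z_j'}
&=A^2\Big((1-t\chi_i)\one[i=j]-\frac{1+\delta}k+\frac{t(\chi_i+\chi_j)}k\Big)
  -\frac{AB\kappa}{k}\Big(\chi_i+\chi_j-\frac{2s}k\Big)\\
&=A^2(1-t\chi_i)\one[i=j]-p^2 .
\end{align*}
For type $0$ we get $A^2(\one[i=j]-1/k)+B^2\theta^2(2-t)/k^2=A^2\one[i=j]-p^2$. In both cases
consider $P=\mu\mu^\top+(\E\ip{z_i,z_j'})_{i,j\in[k]\cup\{\bot\}}$. Its row and column sums are
given by $\mu$. For distinct $i,j\in[k]$ we have $P_{ij}=0$ and $0\le P_{ii}\le p$, hence
$P_{i\bot}=P_{\bot i}\ge0$. Also $P_{\bot\bot}\ge\e^2$. So $P$ is a distribution on pairs of
labels, of cost $\e$.

We now discretize. Fix $\eta'>0$ small in terms of $\eta,\e,k$. Cut a large cube in $\R^N$ into
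small cells, and round $\xi$ and each block to the center of its cell. Discard an edge if
\begin{itemize}
\item one of its vectors is outside the cube, or
\item two blocks of one endpoint share a cell, or $\xi$ and $\xi'$ do, or
\item after rounding, an inner product among its vectors $z,z'$ is more than $\eta'$ away from the
expectation computed above.
\end{itemize}
Choose $N$ large, then the cube large and the cells small. By the law of large numbers, the
discarded probability is then at most $\eta$.

The variables of $I$ are representatives of the orbits of the remaining rounded endpoints. An
edge between $\pi y$ and $\pi'y'$, for representatives $y,y'$, becomes the constraint
$\pi(g(y))=\pi'(g(y'))$. The orbits are free. So a labeling of $I$ extends to an equivariant
labeling of the gadget, with $\bot$ elsewhere, and its cost rises by at most $(d+1)\eta$.

For each variable set $b_i=\mu_iv_0+\sqrt{1-\eta}\,z_i+z_i^\circ$. Here $v_0$ is orthogonal to all
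the other summands, and the $z_i^\circ$ lie in a space private to the variable and have Gram
matrix $\Sigma-(1-\eta)(\ip{z_i,z_j})_{i,j}$. This matrix is positive semidefinite for small
$\eta'$, because both terms annihilate the all-ones vector and $\Sigma$ is positive definite on
its orthogonal complement. The $b_i$ are orthogonal and sum to $v_0$. Across a constraint, their
inner products are within $\eta'$ of $(1-\eta)P+\eta\mu\mu^\top$. So they are nonnegative, and the
cost is at most $\e+2d\eta$.
\end{proof}

\subsection{Soundness}

We need the following isoperimetric theorem, proved in Section~\ref{sec:iso}. Call a set $A$
\emph{separated} if, for some active $i$, its images $(ij)A$ are pairwise disjoint as $j$ ranges
over the active labels. Here $(ij)$ is a transposition and $(ii)$ is the identity. For a labeling
$f$ of $\Omega$, let $\conf_a(f)$ be the conflict probability on a $t$-step of type $a$. Let
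$\nabla_a$ be the gradient in the blocks of $S_a$.

\begin{theorem}\label{thm:iso}
There is an absolute constant $c_0>0$ such that the following hold for every $N$.
\begin{itemize}
\item[(i)] Let $R\ge2$ be an integer with $t\log R\log k\le c_0$. Every equivariant
$f:\Omega\to[k]\cup\{\bot\}$ satisfies
$\Pr[f=\bot]+R\sum_{a=1}^m\conf_a(f)\gtrsim\sqrt{t\log R\log k}$.
\item[(ii)] Let $\phi:\Omega\to[0,1]$ have bounded first and second derivatives in the active
blocks, and let $\{\phi>0\}$ be separated. Then
$\E\max_a\|\nabla_a\phi\|\gtrsim\sqrt{\log k}\;\E\phi$.
\end{itemize}
\end{theorem}

For the rest of this section, $g$ is an equivariant labeling of the gadget with cost $\beta$. Let
\[ \eta_x=1-\max_{i\in[k]}\Pr_\xi[g(x,\xi)=i] . \]
Given $x$, both ends of an edge of type $0$ get the same label from $[k]$ with probability at most
$1-\eta_x/2$, by the last part of Fact~\ref{fact:hyper}. Hence
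\begin{equation}\label{eq:eta}
\E\,\eta_x\le4\Pr[g=\bot]+2\,\conf_0(g)\le6\beta .
\end{equation}

\begin{lemma}\label{lem:sound-a}
Let $\theta^2=\log(2D)/(64\log d)$, and let $\e\Lambda/K$ be at most a small absolute constant.
Then $\beta\gtrsim\sqrt{\e\Lambda/K}$.
\end{lemma}

\begin{proof}
Let $f(x)$ be the majority value of $g(x,\cdot)$ if $\eta_x\le1/4$, and $\bot$ otherwise. Then $f$
is equivariant and $\Pr[f=\bot]\le24\beta$.

Let $\lambda=\frac14D^{-1/8}$. Fix $x$ with $f(x)\ne\bot$. Call $\zeta$ \emph{blocked at $x$} if
\[ \Pr_\omega\big[g(x,\theta\zeta+\sqrt{1-\theta^2}\,\omega)=f(x)\big]<\lambda , \]
and let $b$ be the measure of the set of blocked $\zeta$. Apply the upper bound in
Fact~\ref{fact:hyper} to this set and $\{\xi:g(x,\xi)\ne f(x)\}$. This gives
$\frac34b\le(b\eta_x)^{2/3}$, so $b\le4\eta_x^2$. Apply the lower bound to the blocked set and
$\{\xi:g(x,\xi)=f(x)\}$, with $p=1-2\theta^2$ and $q=1/2$. This gives
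$\lambda b\ge\frac9{16}b^{1/(1-2\theta^2)}$, so $b\le(2\lambda)^{1/(4\theta^2)}\le d^{-2}$.
Together, the two bounds yield $b\le2\eta_x/d$.

Now suppose that $f$ has a conflict on a step $(x,x')$, and that $\zeta$ is not blocked at $x$ and
$\zeta'$ is not blocked at $x'$. Use \eqref{eq:xi} and Fact~\ref{fact:hyper} for $\omega,\omega'$,
with $p=q=1/2$. Then $g$ has a conflict on the edge with conditional probability at least
$\lambda^4$. Therefore
\[ \conf_a(f)\le256\sqrt D\,\conf_a(g)+24\beta/d . \]
Let $R=\lceil2\sqrt D\rceil$. By \eqref{eq:cost}, $\Pr[f=\bot]+R\sum_a\conf_a(f)\lesssim\beta$. By
\eqref{eq:params}, $t\log R\log k\asymp\e\Lambda/K$. Now apply Theorem~\ref{thm:iso}(i).
\end{proof}

\subsection{Soundness for small $\e$}

For small $\e$ we can afford to smooth all active blocks at once, and then a constant $\theta$
suffices. Neeman \cite{Nee14} used a similar smoothing to pass from noise sensitivity to surface
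area.

\begin{lemma}\label{lem:sound-b}
Let $\theta=1/4$ and $\e\le d^{-7}/\log k$. Then $\beta\gtrsim\sqrt{\e\Lambda}$.
\end{lemma}

\begin{proof}
Since $\sqrt{\e\Lambda}\le d^{-3}$, we may assume $\beta\le1/(2600d^3)$. Let
$t_1=1-(1-t)^{d^2}$, so that $d^2t/2\le t_1\le1/2$. For $y\in\Omega$ and a standard pair
$(G,\xi)$, set $Y_i=\sqrt{1-t_1}\,y_i+\sqrt{t_1}\,G_i$ for active $i$, and $Y_i=y_i$ otherwise.
Define
\[ F_i(y)=\Pr[g(Y,\xi)=i]\quad\text{for } i\in[k]\cup\{\bot\},\qquad
   W=\{y:\max_{i\in[k]}F_i(y)\le0.9\} . \]

Two conditionally independent copies of $Y$ are distributed as the ends of a walk with $d^2$ steps
of each type. By \eqref{eq:eta}, a step of type $a$ changes the plurality label of $g(x,\cdot)$
with probability at most $12\beta+\conf_a(g)$. Hence
$\E[1-\sum_{i\in[k]}F_i^2]\le12\beta+d^2(12m+2)\beta$, and so
\begin{equation}\label{eq:W}
\Pr[W]\le260\,d^2m\beta\le0.1 .
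\end{equation}

\begin{claim}\label{cl:grad}
Let $r_0=\sqrt{\log(2D)}$. There are functions $v_a\ge0$ with $\E v_a=\conf_a(g)$ such that, for
all $y$, $a\in[m]$ and $i\in[k]$,
\[ r_0\sqrt t\,\|\nabla_aF_i(y)\|\lesssim F_\bot(y)+Dv_a(y)+(r_0/d)^3 . \]
\end{claim}

\begin{proof}
Let $t'=t/t_1\le2/d^2$ and $\theta'^2=\theta^2(2-t)/(2-t')\le1/8$. Let $(G,\xi,G',\xi')$ be a
$(t',\theta')$-edge of type $a$. Its parameter is $\kappa'=\kappa/\sqrt{t_1}$. Define $Y$ and $Y'$
from $G$ and $G'$, using the same $y$. For random $y$, the tuple $(Y,\xi,Y',\xi')$ is a
$(t,\theta)$-edge of type $a$. Let $v_a(y)$ be its conflict probability given $y$.

For $j\in S_a$ let $\Delta_j=G_j'-G_j-\kappa'(\xi-\xi')$. The vector $\Delta$ is independent of
$(\xi,\xi')$. In each coordinate its covariance is $2t'I-2\kappa'^2J$, where $J$ is the all-ones
$s\times s$ matrix. So $Q=\Cov(\Delta)$ satisfies $t'I\preceq Q\preceq2t'I$. On the blocks of
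$S_a$ we also have $\Cov(\Delta,G')=-\Cov(\Delta,G)=Q/2$.

Fix $y$, and let $\nu$ be the unit vector in the direction of $\nabla_aF_i(y)$. Let $Z$ be
$\ip{Q^{-1}\nu,\Delta}$, scaled to have variance one. Then
\[ \Cov(Z,G')=-\Cov(Z,G)=\varsigma\nu,\qquad\text{where}\quad
   \sqrt{t'}/2\le\varsigma\le\sqrt{t'/2}\le1/d . \]
Let $\mathbb P_u$ be the law of a standard pair $(G,\xi)$, changed so that
$\ip{G,\nu}\sim N(u,1-\varsigma^2)$. Given $Z=r$, the pairs $(G',\xi')$ and $(G,\xi)$ have laws
$\mathbb P_{\varsigma r}$ and $\mathbb P_{-\varsigma r}$. We condition on the event
$Z\in[r_0,r_0+1]$, which has probability $\gtrsim1/D$.

The function $H(u)=\mathbb P_u[g(Y,\xi)=i]$ is the convolution of a $[0,1]$-valued function with a
Gaussian density of variance $1-\varsigma^2$. So $|H'''|\lesssim1$ and
$H'(0)=\sqrt{t_1/(1-t_1)}\,\|\nabla_aF_i(y)\|+O(\varsigma^2)$. For $r\in[r_0,r_0+1]$, Taylor's
theorem gives
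\[ H(\varsigma r)-H(-\varsigma r)\ge r_0\sqrt t\,\|\nabla_aF_i(y)\|-O((r_0/d)^3) . \]
If $g(Y',\xi')=i\ne g(Y,\xi)$, then there is a conflict or $g(Y,\xi)=\bot$. So the conditional
average of the left side is at most
$O(Dv_a(y))+\max_r\mathbb P_{-\varsigma r}[g(Y,\xi)=\bot]$.

Finally, the density of $\mathbb P_u$ with respect to the standard law is at most
$2e^{u\ip{G,\nu}}$. This is at most $2e$ unless $|u\ip{G,\nu}|>1$, an event of
$\mathbb P_u$-probability $O(|u|^3)$. So the last term is $O(F_\bot(y)+(r_0/d)^3)$.
\end{proof}

Fix a smooth $\psi:[0,1]\to[0,1]$ that is $0$ on $[0,1/2]$ and $1$ on $[0.9,1]$. For active $i$ let
$\phi_i=\psi(F_i)$. The sets $\{\phi_i>0\}$ are disjoint, and they are separated by equivariance.
Equivariance also gives $\E F_i\ge(1-\beta)/k$. With sums over active $i$, we have
$\sum\phi_i\ge\sum F_i-0.1$ outside $W$, so $\sum\E\phi_i\ge1/4$. At each point at most one
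$\phi_i$ has a nonzero gradient, and such a point lies in $W$. By Theorem~\ref{thm:iso}(ii),
Claim~\ref{cl:grad} and \eqref{eq:W},
\[ r_0\sqrt{t\log k}\lesssim r_0\sqrt t\;\E\big[\one_W\max_{i,a}\|\nabla_aF_i\|\big]
   \lesssim\Pr[g=\bot]+D\sum_{a=1}^m\conf_a(g)+\frac{r_0^3}{D}\beta\lesssim\beta . \]
The left side is $\asymp\sqrt{\e\Lambda}$ by \eqref{eq:params}.
\end{proof}

\subsubsection*{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For the first statement, decrease $\e$ if necessary until Lemma~\ref{lem:sound-a} applies. For the
second, use Lemma~\ref{lem:sound-b}. In both cases $t,\theta\le1/2$, and the lower bound on
$\beta$ holds for every $N$. Now apply Lemma~\ref{lem:complete} with small $\eta$.
\end{proof}

\section{Isoperimetry for Symmetric Partitions}\label{sec:iso}

We prove Theorem~\ref{thm:iso} by working on the group $(\T^n)^k$, where $\T=\R/2\pi\mathbb Z$.
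Write $|\cdot|$ for the uniform probability measure. For each $a\in[m]$ draw $R\ge2$ vectors that
are $N(0,\sigma^2I)$ on the blocks of $S_a$ and zero elsewhere, all independently. Let $\Gamma$
consist of these $mR$ vectors and $0$. We write $\Gamma',\Gamma_1,\Gamma_2,\dots$ for independent
copies of $\Gamma$, and set
\[ \cN(U)=\E\,|U+\Gamma|,\qquad \rho=\sigma\sqrt{\log R} . \]
Throughout, $\rho\sqrt{\log k}$ is at most a small absolute constant.

\subsection{Sets of minimal growth}

The next lemma is Petridis's argument \cite{Pet12}, phrased for the random set $\Gamma$.

\begin{lemma}\label{lem:pet}
Let $\alpha\ge1$ and $F(U)=\cN(U)-\alpha|U|$. Every set $A$ has a subset $X$ that minimizes $F$
among the subsets of $A$. It satisfies $F(X+C)\le F(X)$ for every finite nonempty set $C$.
\end{lemma}

\begin{proof}
The function $F$ is translation invariant and continuous in the metric $|U\triangle U'|$. It is
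also submodular: $F(U\cup U')+F(U\cap U')\le F(U)+F(U')$. Take $X_j\subseteq A$ within $2^{-j}$ of
the infimum. By submodularity and continuity, $\bigcup_{l\ge j}X_l$ is within $2^{1-j}$ of the
infimum. So $X=\bigcap_j\bigcup_{l\ge j}X_l$ is a minimizer.

For any set $U$ and point $c$, the set $U\cap(X+c)$ is a translate of a subset of $A$. Hence
\[ F(U\cup(X+c))\le F(U)+F(X)-F(U\cap(X+c))\le F(U) . \]
Now add the translates of $X$ one at a time.
\end{proof}

\subsection{Growth under isotropic noise}

The following is a torus version of Borell's inequality \cite{Bor85}, up to constants.

\begin{lemma}\label{lem:growth}
Let $U$ be a subset of measure $p=\Phi(z)\in(0,1)$ of a torus of any dimension. Let
$\Delta_1,\dots,\Delta_R$ be independent $N(0,\sigma^2I)$ vectors, and let
$p'=\E|U+\{0,\Delta_1,\dots,\Delta_R\}|$. Let $1\le\lambda\le1/\rho$.
\begin{itemize}
\item[(i)] If $|z|\le\lambda$, then $p'-p\gtrsim\rho\,\varphi(z)$.
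\item[(ii)] If $z\le-\lambda$, then $p'-p\gtrsim\rho\lambda\,p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u(y)=\Pr[y-\Delta_1\in U]$ and $\psi(u)=1-(1-u)^R$. Then $\int u=p$ and $p'\ge\int\psi(u)$.
The uniform measure is the image of the Gaussian measure under the coordinatewise map $2\pi\Phi$,
which is $\sqrt{2\pi}$-Lipschitz. By Fact~\ref{fact:lip}, $u$ has the law of $\Phi(h(Z))$, where
$h$ is nondecreasing and $\ell$-Lipschitz, with $\ell=\sqrt{2\pi}/\sigma$.

Let $h_0(Z)=\ell(Z+z\sqrt{1+\ell^{-2}})$ and $u_0=\Phi(h_0(Z))$, so that $\E u_0=p$. The function
$h_0-h$ is nondecreasing, and it vanishes at some point because $u$ and $u_0$ have equal means.
Let $u_*$ be the common value of $u$ and $u_0$ there. Then $u$ always lies between $u_*$ and
$u_0$. By concavity, $\psi(u_0)-\psi(u)\le\psi'(u_*)(u_0-u)$. Taking expectations gives
$p'\ge\E\psi(u_0)$.

(i) We have $\psi(u_0)\ge u_0$ everywhere, and $\psi(u_0)\ge u_0+1/10$ when
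$1/(2R)\le u_0\le1/2$. The latter holds for $Z$ in an interval of length $\asymp\rho$ that lies
within $O(\rho)$ of $-z$. Since $\rho\lambda\le1$, the density of $Z$ there is
$\gtrsim\varphi(z)$.

(ii) The ratio $\E\psi(u_0)/\E u_0$ is the mean of the decreasing function
$\psi(\Phi(y))/\Phi(y)$ under the density proportional to
$\Phi(y)\exp(-(y-\E h_0)^2/(2\ell^2))$. These densities have a monotone likelihood ratio in $z$.
So the ratio is at least its value at $z=-\lambda$. Now use the estimate from (i) and
$\varphi(\lambda)\ge\lambda\Phi(-\lambda)$.
\end{proof}

\subsection{Separated sets expand}

\begin{lemma}\label{lem:expand}
Every separated set $A$ satisfies $\cN(A)-|A|\gtrsim\rho\sqrt{\log k}\,|A|$.
\end{lemma}

\begin{proof}
Assume $|A|>0$ and take any $\alpha>\cN(A)/|A|$. We show that $\alpha-1\gtrsim\rho\sqrt{\log k}$.
Lemma~\ref{lem:pet} gives $X\subseteq A$ with $F(X)<0$. So $|X|>0$ and $\cN(X+C)\le\alpha|X+C|$
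for all finite $C$. By induction, the sets $X_l=X+\Gamma_1+\dots+\Gamma_l$ satisfy
\begin{equation}\label{eq:plu}
\E|X_l|\le\alpha^l|X| .
\end{equation}

Let $i\in S_a$ be the label in the definition of a separated set. Let $j\ne i$ be active, with
$j\in S_b$. A \emph{$j$-fiber} is obtained by fixing all blocks outside $S_a\cup S_b$. The set
$\Gamma+\Gamma'$ contains $0$ and $R$ independent isotropic Gaussian vectors along the fiber. So
Lemma~\ref{lem:growth} applies in each fiber once every two steps. The transposition $(ij)$
preserves each $j$-fiber. Hence the disjoint sets $X$ and $(ij)X$ have the same density in it, and
this density is at most $1/2$.

Lemma~\ref{lem:growth} with $\lambda=1$ now gives $\alpha^2-1\gtrsim\rho$, which settles the case
of bounded $k$. For large $k$, let $\lambda=\sqrt{(\log k)/6}\ge1$. Call a fiber \emph{sparse} if
$X$ has density at most $\Phi(-\lambda)$ in it.

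\emph{Case 1: for some $j$, at least half of $X$ lies in sparse $j$-fibers.} Then
Lemma~\ref{lem:growth}(ii) and \eqref{eq:plu} give $\alpha^2-1\gtrsim\rho\lambda$.

\emph{Case 2: for every $j$, at least half of $X$ lies in $j$-fibers that are not sparse.} Fix
such a fiber. Let $p_l$ be the density of the set obtained from $X$ in this fiber by $l$ rounds of
the operation in Lemma~\ref{lem:growth}. This set is contained in $X_{2l}$. Let $T$ be the first
$l$ with $p_l\ge\Phi(2\lambda)$. Define
\[ \Psi(p)=\exp(\lambda\Phi^{-1}(p))\qquad\text{for }\Phi(-\lambda)\le p\le\Phi(2\lambda) , \]
and extend $\Psi$ by its tangent line up to $p=1$. At $p=\Phi(z)$ we have
$\Psi'(p)=\lambda\Psi(p)/\varphi(z)$, which increases for $z\ge-\lambda$. So $\Psi$ is convex.
Also $e^{-\lambda^2}\le\Psi\le2e^{2\lambda^2}$.

Apply Jensen's inequality and Lemma~\ref{lem:growth}(i), with $2\lambda$ in place of $\lambda$.
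Before time $T$, the conditional expectation of $\Psi(p_{l+1})$ is at least
$(1+c\rho\lambda)\Psi(p_l)$, for an absolute constant $c>0$. So
$\Psi(p_l)(1+c\rho\lambda)^{-l}$, stopped at $T$, is a submartingale. For every $L$ this gives
\[ e^{-\lambda^2}\le2e^{2\lambda^2}\big(\Pr[T\le L]+(1+c\rho\lambda)^{-L}\big) . \]
For a suitable $L=O(\lambda/\rho)$ we obtain $\Pr[T\le L]\ge e^{-3\lambda^2}/4=1/(4\sqrt k)$.

If $T\le L$, then $X_{2L}$ covers at least half of $(ij)X$ in this fiber, because
$\Phi(-2\lambda)\le\Phi(-\lambda)/2$. Integrating over the fibers gives
$\E|X_{2L}\cap(ij)X|\ge|X|/(16\sqrt k)$. The sets $(ij)X$ are disjoint, so \eqref{eq:plu} gives
\[ \alpha^{2L}\ge\frac{k/2-1}{16\sqrt k}\ge k^{1/4} . \]
Thus $\alpha-1\ge\log\alpha\gtrsim(\log k)/L\gtrsim\rho\sqrt{\log k}$.
\end{proof}

\subsection{Label classes cannot share their boundaries}

The next lemma is close in spirit to the Lehman--Ron theorem on disjoint paths in the hypercube
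\cite{LR01}.

\begin{lemma}\label{lem:share}
Let $f:(\T^n)^k\to[k]\cup\{\bot\}$ and $A_i=f^{-1}(i)$. For uniform $x$, let
\[ \beta=\Pr[f(x)=\bot]+\sum_{\gamma\in\Gamma}\Pr[f\text{ has a conflict on }(x,x+\gamma)] . \]
Then there are sets $A_i'\subseteq A_i$ with $\sum_i|A_i\setminus A_i'|\lesssim\beta$ and
$\sum_i(\cN(A_i')-|A_i'|)\lesssim\beta$.
\end{lemma}

\begin{proof}
\emph{Two classes.} For $I\subseteq[k]$ let $A_I=\bigcup_{i\in I}A_i$, and let $A=A_{[k]}$. By the
union bound, $\cN(A_I)\le|A_I|+\beta$. Let $X_I\subseteq A_I$ be given by Lemma~\ref{lem:pet} with
$\alpha=2$. From $-|X_I|\le F(X_I)\le F(A_I)\le\beta-|A_I|$ we get $|A_I\setminus X_I|\le\beta$.
Taking $C=\Gamma'$ gives
\[ \E|X_I+\Gamma'+\Gamma|\le3\cN(X_I)-2|X_I|\le|A_I|+5\beta . \]
So $\E|(X_I+\Gamma'+\Gamma)\setminus A_I|\le6\beta$.

\emph{Removing conflicts at distance two.} Choose $I$ uniformly at random, and let
\[ A^\circ=\{x\in A:\Pr_I[x\in A_I\setminus X_I]\le1/8\} . \]
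Then $|A\setminus A^\circ|\le8\beta$. For $x\in A_i$ let
$q(x)=\Pr[x\in(A^\circ\setminus A_i)+\Gamma'+\Gamma]$. If $y\in A^\circ\setminus A_i$, then with
probability at least $1/4-1/8$ over $I$ we have $y\in X_I$ and $i\notin I$. Hence
$\int_Aq\le48\beta$. Set
\[ A_i'=\{x\in A_i\cap A^\circ:\ q(x)\le1/10\} . \]
Then $\sum_i|A_i\setminus A_i'|\le488\beta$.

\emph{Adding up the neighborhoods.} Let $u_i(z)=\Pr[z\in A_i'+\Gamma]$ and
$Z_i=\{z:\sum_{j\ne i}u_j(z)\ge1/2\}$. If $\sum_iu_i(z)>1$, then $z\in Z_i$ for all $i$ except
possibly the one with the largest $u_i(z)$. Therefore
\[ \sum_i\cN(A_i')=\int\sum_iu_i\le1+\sum_i\int_{Z_i}u_i\le1+\sum_i\int_{A_i'}w_i,
   \qquad\text{where } w_i(x)=\sum_{\gamma\in\Gamma}\Pr[x+\gamma\in Z_i] . \]
Let $z\in Z_i$. The events $z-\gamma'\in A^\circ\setminus A_i$, for $\gamma'\in\Gamma'$, are
independent, and their probabilities sum to at least $1/2$. So one of them occurs with probability
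at least $1/3$. The elements of $\Gamma$ are independent and symmetric, so
$q(x)\ge\frac13(1-e^{-w_i(x)})$ for $x\in A_i$. On $A_i'$ we have $q\le1/10$, and this forces
$w_i\le4q$. Hence $\sum_i\cN(A_i')\le1+192\beta$, while $\sum_i|A_i'|\ge1-489\beta$.
\end{proof}

\subsubsection*{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Choose $\sigma$ with $e^{-\sigma^2/2}=1-t$, so that $\rho\asymp\sqrt{t\log R}$. Let $n=NM$, and
define $\iota:(\T^n)^k\to\Omega$ by
\[ \iota(\vartheta)_{i,l}=\sqrt{2/M}\,\sum_{r=1}^M\cos\vartheta_{i,l,r} . \]
This map commutes with permutations of the blocks. Let $\vartheta$ be uniform and let
$M\to\infty$. By the central limit theorem, $(\iota(\vartheta+\gamma))_{\gamma\in\Gamma}$ converges
to a Gaussian point $x$ together with $R$ conditionally independent $t$-steps $x^{a,1},\dots,x^{a,R}$
of each type $a$. The convergence is in total variation, by Prokhorov's theorem (see
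\cite{BC16}), because the vector $(\cos\vartheta_0,\cos(\vartheta_0+\Delta_1),\dots,
\cos(\vartheta_0+\Delta_R))$ formed from one angle $\vartheta_0$ has a density.

(i) Apply Lemma~\ref{lem:share} to $f\circ\iota$. We may assume that its parameter $\beta$ is less
than a small constant. By equivariance all classes $A_i$ have the same measure, so the active sets
$A_i'$ have total measure at least $1/4$. Hence some active $i$ has $|A_i'|>0$ and
$\cN(A_i')-|A_i'|\lesssim\beta|A_i'|$. The set $A_i'$ is separated, since $(ij)A_i'\subseteq A_j$.
Lemma~\ref{lem:expand} gives $\beta\gtrsim\rho\sqrt{\log k}$. Now let $M\to\infty$.

(ii) Take $R=m+1$ and small $t$. Apply Lemma~\ref{lem:expand} to the sets
$\{\phi\circ\iota>r\}$, integrate over $r\in(0,1)$, and let $M\to\infty$. This gives
\[ \E\max_{a,r}\big(\phi(x^{a,r})-\phi(x)\big)_+\gtrsim\sqrt{t\log R\log k}\;\E\phi . \]
As $t\to0$, we have $\phi(x^{a,r})-\phi(x)=\sqrt{2t}\,\ip{\nabla_a\phi(x),g^{a,r}}+o(\sqrt t)$ in
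$L^1$, where the $g^{a,r}$ are standard Gaussian vectors independent of $x$. There are fewer than
$R^2$ of them. So the left side is at most
$O(\sqrt{t\log R})\,\E\max_a\|\nabla_a\phi\|+o(\sqrt t)$. Divide by $\sqrt{t\log R}$ and let
$t\to0$.
\end{proof}

\section{\soft\ to \sug}

The last step combines expander replacement \cite{PY91} with a product construction that spreads
the violated edges over many vertices.

\begin{theorem}\label{thm:reduce}
Fix $k\ge2$ and $d\ge3$. Let $I$ be a \soft\ instance that is uniform on a multiset of $M$
constraints. In polynomial time one can construct an instance $\cG$ with alphabet $[k]$ and
maximum degree at most $d$ such that $\opt(I)\lesssim\opt(\cG)\le\opt(I)$.
\end{theorem}

\begin{proof}
Each constraint has two \emph{ends}. If the variable $x$ has $n_x$ ends, identify them with
$\mathbb Z/n_x\mathbb Z$. Let $Q=2M$.

\textbf{Vertex Set.} The vertices are the pairs $(e,q)$, where $e$ is an end and $q\in[Q]^d$.
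There are $n=2MQ^d$ of them. Those with $e$ at $x$ form the \emph{cloud} of $x$.

\textbf{Constraint Set.} For each constraint with ends $e,e'$, each $j\in[d]$ and each $q$, join
$(e-q_j,q)$ to $(e'-q_j,q)$ by a copy of that constraint. So each constraint has $dQ^d$ copies,
and the $j$-th edge at the vertex $(e,q)$ is a copy of the constraint with end $e+q_j$. On each
cloud, also place equality constraints along an explicit expander with edge expansion at least $1$
and degree at most an absolute constant $d_0$.

\textbf{Completeness.} Given a labeling of $I$, give each cloud the label of its variable. Delete
the clouds labeled $\bot$, and one endpoint of each copy of a constraint with a conflict. The
deleted fraction is at most the cost of the labeling.

\textbf{Soundness.} Suppose that a labeling satisfies all edges after a set $S$ is deleted. Let
$f(x)\in[k]$ be a most frequent label among the remaining vertices in the cloud of $x$. Every
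other label class has at most half of the cloud, and all expander edges leaving it end in $S$.
Adding these classes to $S$ gives a set $S'$ with $|S'|\le(1+d_0)|S|$. This set meets every copy
of every constraint violated by $f$.

Give the violated constraints weights in $[0,1]$ so that the ends at each $x$ have total weight at
most $n_x/(8d)$. Among such weightings, take one with the largest total $W$. Change $f$ to $\bot$
on the variables where the bound is tight. These variables have at most $16dW$ ends, and every
remaining conflict has weight $1$. Hence $\opt(I)\le9dW/M$.

Now select each copy of each violated constraint independently, with probability equal to its
weight. Fix a constraint and an index $j$, and let $q$ be uniform. For $j'\ne j$, the $j'$-th edge
at the endpoint $(e-q_j,q)$ comes from the end $e-q_j+q_{j'}$. This equals any given end at $x$
with probability at most $2/n_x$. So the expected number of other selected edges at each endpoint
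is at most $1/4$. It follows that the selected edges that touch no other selected edge number at
least $WdQ^d/2$ in expectation. They form a matching, and $S'$ meets each of them. Therefore
\[ |S'|/n\ge dW/(4M)\ge\opt(I)/36 . \]

\textbf{Degree.} So far the degree is at most $d+d_0$. Replace each vertex by a path of $d_0+3$
vertices joined by equality constraints, and give each of them at most $d-2$ of the old edges. The
optimum does not increase, and it decreases by a factor of at most $d_0+3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

Apply Theorem~\ref{thm:gap} with $\e/4$ in place of $\e$, and then Theorem~\ref{thm:rag} with small
$\eta$. Round the weights of the resulting instances to multiples of an inverse polynomial, so
that they become uniform on a multiset. This changes every cost by at most $\eta$. It is then
NP-hard to distinguish $\opt(I)\le\e$ from $\opt(I)\gtrsim\min\{1,\sqrt{\e\Lambda/K}\}$ in case
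(a), and from $\opt(I)\gtrsim\sqrt{\e\Lambda}$ in case (b). Theorem~\ref{thm:reduce} completes the
proof. \qed

\end{document}
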